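# Counting conjugacy classes of braids on many strands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of the conjugacy growth function of the braid monoid with respect to the simple elements, when the length $\ell$ is fixed and the number $n$ of strands grows. The answer is a trace of Gebhardt's $p(n)\times p(n)$ transition matrix. In particular, the $n!$ permutation braids fall into $n!\,(0.6916\ldots+o(1))^n$ conjugacy classes. We also show that, for large $n$ and uniformly in $\ell$, almost every positive braid of length $\ell$ is pseudo-Anosov and has exactly $2\ell$ rigid conjugates.

## 1 Introduction

Let $B_n$ be the braid group on $n$ strands, $B_n^+$ the monoid of positive braids, and $\Delta$ the half twist. Write $\mathcal B(n,\ell)$ for the set of products of at most $\ell$ simple elements (permutation braids). The *growth function* of $B_n^+$ records the size of this set. The *conjugacy growth function* $c(n,\ell)$ is the number of conjugacy classes of $B_n$ that meet it. It counts closed braids in the solid torus up to isotopy.

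The growth function is rational [Cha]. Dehornoy [Deh] and Gebhardt [Geb2] showed that it is governed by a matrix $\widetilde T$ indexed by the $p(n)$ partitions of $n$. Gebhardt obtains $\widetilde T$ by counting bipartite graphs with given degrees, with the aim of generating uniformly random braids on many strands. This leaves two questions: what do such braids look like, and how many of them are different up to conjugacy?

For fixed $n$ and $\ell\to\infty$, much is known. Almost all braids are pseudo-Anosov and conjugate to a rigid braid [CW], and they have minimal ultra summit sets [GV], as experiments had suggested [Geb1]. Conjugacy growth in a fixed group with a contracting element is treated in [GY]. The constants in these results depend on $n$. For growing $n$, Ko and Lee [KL] give estimates for rigidity and summit sets of products of at least twelve independent simple elements. That distribution is not the uniform one, and several of their proofs are omitted. Robitaille [Rob] showed that almost all simple elements have positive entropy. Morton and Hadji [MH] studied conjugacy among simple elements for few strands or special crossing numbers. We know of no earlier asymptotic count of the classes as $n\to\infty$, even for $\ell=1$.

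Call $x\in\mathcal B(n,\ell)$ *typical* if

- $x$ is pseudo-Anosov,
- the centraliser of $x$ is $\langle x,\Delta^2\rangle$, and
- $x$ has exactly $2\ell$ rigid conjugates, all with infimum $0$ and supremum $\ell$.

Let $\kappa=4/j^2=0.6916\ldots$, where $j$ is the first positive zero of the Bessel function $J_0$.

**Theorem 1.1.** *Fix $\ell\ge1$. As $n\to\infty$,*
$$c(n,\ell)\sim\frac{\operatorname{tr}\widetilde T^{\,\ell}-(n!)^\ell+1}{2\ell}=\big(n!\,\kappa^n\big)^{\ell}e^{o(n)},$$
*and all but a vanishing proportion of these classes contain a typical braid.*

**Theorem 1.2.** *There is an $n_0$ such that, for all $n\ge n_0$ and all $\ell\ge1$, a uniformly random element of $\mathcal B(n,\ell)$ is typical with probability at least $1-n^{-1/100}$. For each fixed $\ell$ and large $n$, the same holds for a uniformly random rigid braid of infimum $0$ and supremum $\ell$.*

By [GG], the set of sliding circuits of a typical braid consists of its $2\ell$ rigid conjugates.

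Theorem 1.2 does not by itself give Theorem 1.1. The classes are exponentially large, so a rare family of braids could account for most of them. We must compare the exceptions with the number of classes, and not with the number of braids.

The idea of the proofs is to view a conjugate of $x$ as an $x$-invariant path in $B_n$. Passing to a neighbouring path moves some crossings from one factor to the previous one, and moving one crossing forces others to move. For a random braid, either almost all crossings move or almost none do. The required randomness comes from the bipartite graphs of [Geb2].

Section 2 contains two estimates for random bipartite graphs. Section 3 recalls normal forms and introduces paths; experts may skip Section 3.1. Section 4 gives a deterministic criterion for uniqueness of a normal invariant path, and Section 5 verifies it for random braids. Section 6 counts conjugacy classes, and Section 7 discusses the scope of the results.

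Throughout, $n$ is large, rounding to integers is suppressed, and $O^*$ hides powers of $\log n$. *With very high probability* means with probability $1-O(n^{-k})$ for every $k$.

## 2 Random vertex-labelled bipartite graphs

Consider the simple vertex-labelled bipartite graphs with $n$ edges and given degrees $(a_\alpha)$ and $(b_\beta)$. A *switching* replaces edges $\alpha\beta,\alpha'\beta'$ by non-edges $\alpha\beta',\alpha'\beta$. A probability measure on these graphs is *smooth* if a switching changes the probability by a factor of at most $2^8$.

The degrees are *tame* if $\prod a_\alpha!$ and $\prod b_\beta!$ are at most $e^{L_0n}$, for a constant $L_0$ chosen in Section 5. In that case the vertices of degree at least $D$ have total degree $O(n/\log D)$. Hence the maximal degree is $O(n/\log n)$, and the neighbours of any vertex have total degree $o(n)$.

The next lemma uses McKay's switching method [McK].

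**Lemma 2.1.** *Take a smooth measure with tame degrees. Condition on the graph containing a given set of at most $n/4$ edges, and call its other edges free.*

1. *The probability that $\alpha\beta$ is a free edge is at most $2^9a_\alpha b_\beta/n$.*
2. *Suppose all degrees are at most $d$ and $\alpha$ has a free edge. Let $Q$ be a set of vertices on the other side, incident with $q\ge4d^2$ free edges. Then a free edge joins $\alpha$ to $Q$ with probability at least $2^{-10}q/n$.*

*Proof.* (1) A free edge $\alpha\beta$ can be switched with at least $3n/4-o(n)\ge n/2$ other free edges. Each resulting graph arises in at most $a_\alpha b_\beta$ ways.

(2) Suppose no free edge joins $\alpha$ to $Q$. A free edge at $\alpha$ can be switched with at least $q-2d^2\ge q/2$ free edges at $Q$. The result has exactly one free edge from $\alpha$ to $Q$, so it arises in at most $n$ ways. Thus the required probability $P$ satisfies $(1-P)q/2\le2^8nP$. ∎

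## 3 Garside structure and paths

### 3.1 Normal forms

We refer to [EM] for the following. The prefix order $\preccurlyeq$ is a lattice order on $B_n$, and right multiplication by $\Delta$ preserves it. Put $\tau(x)=\Delta^{-1}x\Delta$. A positive braid is simple if and only if any two strands cross at most once.

For simple $x$, the starting set $S(x)$ consists of those $s$ for which the strands starting at $s$ and $s+1$ cross. The finishing set $F(x)$ is defined likewise by the end positions. A sequence $(x_1,\dots,x_\ell)$ of simple elements is *normal* if $S(x_{i+1})\subseteq F(x_i)$ for $1\le i<\ell$. We allow the factors $1$ and $\Delta$. Taking products gives a bijection from the set $\mathcal N$ of normal sequences to $\mathcal B(n,\ell)$.

Let $\mathcal C\subseteq\mathcal N$ consist of the sequences that also satisfy $S(x_1)\subseteq F(x_\ell)$, and put $t_n=|\mathcal C|$. Apart from $(1,\dots,1)$ and $(\Delta,\dots,\Delta)$, these are the normal forms of the rigid braids of infimum $0$ and supremum $\ell$.

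In the transition matrix $T$ of [Geb2], the fail state is absorbing and carries $n!$ loops. The other closed walks of length $\ell$ correspond to the elements of $\mathcal C$ other than $(1,\dots,1)$. By [Geb2, Proposition 4.8] and its proof, $\widetilde T=PTQ$ and $T=TQP$. Hence
$$t_n=\operatorname{tr}\widetilde T^{\,\ell}-(n!)^\ell+1.\tag{1}$$

**Example 3.1.** For $B_4^+$ the diagonal of $\widetilde T$ is $24,2,2,4,1$. For $\ell=1$ this gives $t_4=10$, corresponding to the ten involutions of $\mathfrak S_4$ (including the identity).

We use four known facts.

- **(F1)** If $z$ is rigid, then $\inf z^k=k\inf z$ and $\sup z^k=k\sup z$ for $k\ge1$. Hence conjugate rigid braids have the same infimum and supremum.
- **(F2)** Every pseudo-Anosov braid has a power conjugate to a rigid braid [BGG1].
- **(F3)** Every reducible braid has a conjugate in its super summit set that preserves a non-empty family of essential round curves [BGN].
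- **(F4)** Let $w_m$ be the number of pairs of permutations of $m$ letters with no common ascent. Then $\sum w_mz^m/m!^2=1/J_0(2\sqrt z)$ [CSV]. In particular, $w_m/m!^2$ is within a constant factor of $\kappa^m$.

### 3.2 Paths

A *path* is a sequence $X=(X_i)_{i\in\mathbb Z}$ in $B_n$ whose *factors* $x_i=X_{i-1}^{-1}X_i$ are simple. Paths are ordered termwise, and the meet of two paths is a path. The *translates* of $X$ are the paths $(X_{i+a}\Delta^b)_i$. Two of them are
$$X^+_i=X_{i+1},\qquad X^\#_i=X_{i-1}\Delta .$$

The path is *normal at $i$* if $S(x_{i+1})\subseteq F(x_i)$, or equivalently if $X_i=X_i^+\wedge X_i^\#$. It is *normal* if this holds for all $i$. Meets of normal paths are normal. The *dual* path $X_i^*=X_{-i}\Delta^i$ is normal if $X$ is, and duality exchanges $+$ and $\#$.

An *axis* of $x$, of period $\ell$, is a path with $X_{i+\ell}=xX_i$. The factor sequences of the normal axes of $x$ are the elements of $\mathcal C$ whose product is conjugate to $x$. Two normal axes of $x$ with the same period that agree at one time are equal, by uniqueness of normal forms. The operation $X\mapsto X^+\wedge X^\#$ is a version of cyclic sliding [GG].

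The next lemma is a version of the distinction between black and grey arrows in [BGG2].

**Lemma 3.2.** *If $Y\preccurlyeq Z$ are distinct paths, then $Z\wedge Y^+\ne Y$ or $Z\wedge Y^\#\ne Y$.*

*Proof.* Suppose $Z\wedge Y^\#=Y$ and $Z_i\ne Y_i$. Then $Y_i\prec Z_i\wedge Y_i\Delta\preccurlyeq Z_{i+1}\wedge Y_i\Delta=Y_{i+1}$. So $Z_i\wedge Y_{i+1}\ne Y_i$. ∎

Label strands by their starting positions. The *position of $a$ at time $i$* in $X$ is its end position $p_i(a)$ in $X_i$. If $Y\preccurlyeq Z\preccurlyeq Y^+$ at the relevant times, put
$$u_i=Y_i^{-1}Z_i,\qquad v_i=Z_{i-1}^{-1}Y_i .$$
Then $y_i=u_{i-1}v_i$ and $z_i=v_iu_i$. A pair of strands *lies in* $u_i$ if it crosses there.

**Lemma 3.3.** *In this situation the following hold, with positions taken in $Y$.*

1. *A pair that lies in $u_i$ and crosses in $y_i$ lies in $u_{i-1}$.*
2. *Let $\{a,b\}$ lie in $u_i$. Suppose the order is $a<a'<b'<b$ at time $i$ and $b'<b<a<a'$ at time $i+1$. Then $\{a',b'\}$ lies in $u_i$.*

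*Proof.* (1) Otherwise the pair crosses twice in the simple element $v_iu_i$.

(2) Neither $\{a,a'\}$ nor $\{b',b\}$ crosses in $y_{i+1}$, hence neither crosses in $u_i$. So after $u_i$ the order is $b'<b<a<a'$. ∎

## 4 Normal axes of generic paths

Fix a path $X$. In this section, positions refer to $X$ unless stated otherwise. The *depth* of a position $s$ is $h(s)=\min(s,n+1-s)$. Put
$$\delta=n^{0.52},\qquad R(s)=\min\big(\delta,\ n^{1.01}/h(s)\big),$$
so that $\sum_sR(s)=O^*(n^{1.01})$. For a strand $a$ define
$$h_i(a)=h(p_i(a)),\quad H_i(a)=\max\big(h_{i-1}(a),h_{i+1}(a)\big),$$
$$r_i(a)=\min\big(R(p_{i-1}(a)),R(p_{i+1}(a))\big).$$
We call $r_i(a)$ the *radius* of $a$ at time $i$.

- Strands $a,b$ are *near* at time $i$ if their distance is at most $r_i(a)+r_i(b)$, and *far* otherwise. Distance greater than $2\delta$ always means far.
- A *twin* in factor $i$ is a pair that is near at times $i-1$ and $i$.
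- A pair is *locked* at time $i$ if it is far at times $i-1$ and $i+1$ and has the same order at these two times.
- A *low anchor of type $(h,h')$* at time $i$ is a strand with $hn^{-0.01}<p_{i-1}\le h$ and $h'n^{-0.01}<p_{i+1}\le h'$. *High anchors* are defined in the same way from the right-hand end.

We only use types with $h,h'\le n/8$. So a high and a low anchor always form a locked pair.

The path $X$ is *generic* if the following hold at all times $|i|\le20$.

- **(G1)** Every strand has $H_i>n^{0.49}$ and $\max(h_i,H_i)>n^{0.6}$.
- **(G2)** If $n^{0.4}\le h,h'\le n/8$, every interval $I$ of positions with $|I|hh'\ge n^{2.005}$ contains a high and a low anchor of type $(h,h')$.
- **(G3)** No strand of a twin in factor $i$ is within distance $4\delta$, at time $i$, of a strand of a twin in factor $i+1$. The two strands may coincide.

These conditions are invariant under duality and under reversal of time. Assume that $X$ is generic.

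**Lemma 4.1.** *Let $a,b$ be far at time $i$, where $|i|\le19$. There are strands $a=c_0,c_1,\dots,c_k=b$, in this order at time $i$, with the following properties.*

1. *Consecutive strands are locked at time $i$. Their distance is at most $\delta$ at time $i$ and at least $n^{0.48}$ at times $i\pm1$.*
2. *If $0<j<k$ and $h_i(c_j)\le n^{0.56}$, then $h_{i\pm1}(c_j)>n^{0.56}$.*

*Proof.* Put $H=H_i(a)$, so that $r_i(a)=n^{1.01}/H$. By symmetry assume $H=h_{i+1}(a)$. By (G2) there is an anchor $c_1$ of type $(n/8,H/5)$ within $r_i(a)/4$ of $a$, on the side of $b$. Take it high if $p_{i-1}(a)\le n/2$, and low otherwise.

Then $a,c_1$ have the same order at times $i-1$ and $i+1$, at distances at least $n/4$ and $4H/5$. They are far at time $i+1$ if $H>3\delta$. If $H\le3\delta$, then $h_i(a)>n^{0.6}$ by (G1). Both radii at time $i+1$ are then at most $2n^{0.41}$, so again they are far.

If $h_i(c_1)\le n^{0.56}$, then (G1) gives $H>n^{0.6}$, which implies (2) for $c_1$.

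Choose $c_{k-1}$ in the same way next to $b$. The distance between $c_1$ and $c_{k-1}$ is at least $n^{0.01}$. High and low anchors of type $(n/8,n/8)$ occur in every interval of length $64n^{0.005}$. So we can join $c_1$ to $c_{k-1}$ by such anchors, alternating between high and low, in steps of at most $\delta$. ∎

A path $Y$ is *close* to $X$ at time $i$ if every pair that is far at time $i$ has the same signed number of crossings in $Y_i$ as in $X_i$. Such a pair then has the same order in both.

**Lemma 4.2.** *Let $|i|\le19$, and let $Y$ be close to $X$ at times $i\pm1$. Then every pair locked at time $i$ has the same crossing number in $Y_i$ as in $X_i$. If also $X_i\preccurlyeq Y_i$, then $Y$ is close to $X$ at time $i$, and $X_i^{-1}Y_i$ is simple.*

*Proof.* Between times $i-1$ and $i+1$, a locked pair crosses either twice or not at all, equally often in both paths. This determines its crossing number at time $i$.

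Suppose $X_i^{-1}Y_i$ is positive. Consecutive strands in Lemma 4.1 do not cross in it, so $a$ and $b$ do not cross in it either. A pair crossing twice in $X_i^{-1}Y_i$ would have different crossing numbers in $X$ and $Y$ at times $i-1,i,i+1$. It would be a twin in factors $i$ and $i+1$, contradicting (G3). ∎

**Lemma 4.3.** *Let $|i|\le19$. Suppose $Y\preccurlyeq Z\preccurlyeq Y^+$ at times $i-2,i-1,i$, and both paths are close to $X$ at these times. If $Y$ is normal at $i-1$ and $i$, then $Z_i=Y_i$.*

*Proof.* Pairs lying in $u_i$, $u_{i-1}$ or $u_{i-2}$ are near at the corresponding time. If $u_i\ne1$, it contains a pair $P$ adjacent in $Y_i$. This pair crosses in $y_{i+1}$, hence in $y_i$ by normality. So it lies in $u_{i-1}$, and it is a twin in factor $i$.

Weakly between the strands of $P$ in $Y_{i-1}$ there is an adjacent pair $P'$ lying in $u_{i-1}$. By the same argument, $P'$ is a twin in factor $i-1$. Since $Y$ is close to $X$, the strands of $P'$ are within $4\delta$ of those of $P$ at time $i-1$. This contradicts (G3). ∎

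**Lemma 4.4.** *Let $Y\preccurlyeq Z\preccurlyeq Y^+$ be normal paths, with $Y$ close to $X$ at all times $|i|\le20$. Then $Z_7=Y_7$ or $Z_{-6}=Y_{-5}$.*

*Proof.* Far pairs and locked pairs have the same order in $Y$ as in $X$. By Lemma 3.3(1), a pair that is locked at time $s$ and lies in $u_s$ also lies in $u_{s-1}$.

Call a pair *central* at time $s$ if it consists of a high anchor to the left of a low anchor, both in the middle half of the positions. Lemma 3.3 gives:

$(*)$ If one central pair at time $s$ lies in $u_s$, then all central pairs at time $s-1$ lie in $u_{s-1}$.

We claim that if a far pair lies in $u_i$ for some $i\in\{5,6,7\}$, then all central pairs at time $0$ lie in $u_0$.

Join the strands of the far pair by Lemma 4.1. Some consecutive pair $P_i$ of the chain lies in $u_i$. It therefore lies in $u_{i-1}$, and it is far at time $i-1$. Repeating this gives pairs $P_{i-1}$ and $P_{i-2}$.

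Suppose that, for each $s=i,i-1,i-2$, some strand of $P_s$ has depth less than $n^{0.55}$ at time $s$. Then both strands of $P_s$ have depth at most $n^{0.56}$ at time $s$. Since $P_{i-2}$ lies between the strands of $P_{i-1}$ at time $i-2$, some $a\in P_{i-1}$ has $h_{i-2}(a)\le n^{0.56}$. By Lemma 4.1(2), $a$ is an end of its chain, so $a\in P_i$. Thus $a$ has depth at most $n^{0.56}$ at three consecutive times, contradicting (G1).

Hence, for some $t\ge2$, both strands of $P_{t+1}$ have depth at least $n^{0.55}$ at time $t+1$. This pair lies in $u_t$. At time $t$ its strands have distance at least $n^{0.48}$ and radii at most $n^{0.46}$.

In the middle third of the interval between them, choose a high anchor $a'$ to the left of a low anchor $b'$, both of type $(n/8,n^{0.54})$. Their radii at time $t$ are $O(n^{0.02})$. So they are far from the strands of $P_{t+1}$ at times $t$ and $t+1$. By Lemma 3.3, $\{a',b'\}$ lies in $u_t$ and then in $u_{t-1}$.

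At time $t$, the strands $a',b'$ have depth at least $n^{0.47}$. Choose a central pair at time $t-1$ of type $(n/8,n^{0.46})$. Its radii at time $t$ are $O(n^{0.01})$, so its strands are far from $a',b'$ at times $t-1$ and $t$. By Lemma 3.3(2) it lies in $u_{t-1}$. Now $(*)$ proves the claim.

The proof of the claim did not use normality, so we may reverse time. If a far pair lies in $v_i$ for some $i\in\{-7,-6,-5\}$, then all central pairs at time $0$ lie in $v_0$. As $v_0u_0$ is simple, the two hypotheses cannot both hold.

If the first fails, $Z$ is close to $X$ at times $5,6,7$, and Lemma 4.3 gives $Z_7=Y_7$. If the second fails, apply Lemma 4.3 to the paths $(Z_{i-1})_i$ and $Y$. ∎

**Proposition 4.5.** *Let $(x_1,\dots,x_\ell)\in\mathcal N$ have product $x$. Let $X$ be the axis of $x$ with these factors and $X_0=1$. If $X$ is generic, then $x$ has a normal axis $Y$ that is close to $X$ at all times. For every $m\ge1$, each normal axis of $x^m$ of period $m\ell$ is a translate of $Y$.*

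*Proof.* *Existence for $\ell\le20$.* By periodicity, (G1)–(G3) hold at all times. Starting from $X$, iterate $Y\mapsto Y^+\wedge Y^\#$. By Lemma 4.2, applied to one time at a time, the iterates are close to $X$ and bounded by $X\Delta$. They increase, so they stabilise at a normal axis.

*Existence for $\ell>20$.* Starting from $X$, repeatedly replace a single $Y_i$ with $|i|\le4$ by $Y_i^+\wedge Y_i^\#$, until nothing changes. By Lemma 4.2 the result is close to $X$ and satisfies $Y\preccurlyeq X\Delta$. If $1\le i\le5$ and $Y_i\preccurlyeq X_{i+1}$, then
$$Y_{i-1}\preccurlyeq X_{i+1}\wedge X_{i-1}\Delta=X_i .$$
Since $Y_5=X_5$, we get $X\preccurlyeq Y\preccurlyeq X^+$ at times $0,\dots,5$. Lemma 4.3 gives $Y_i=X_i$ for $2\le i\le5$. By duality the same holds for $-5\le i\le-2$. Making this modification in every period yields a normal axis.

*Uniqueness.* Let $Z$ be a normal axis of $x^m$ of period $m\ell$. By periodicity, some translate $Y'$ of $Y$ satisfies $Y'\preccurlyeq Z$.

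Suppose $Y'\ne Z$. By Lemma 3.2, one of the normal axes $Z\wedge Y'^+$ and $Z\wedge Y'^\#$ differs from $Y'$. Apply Lemma 4.4 or its dual, after translating $Y'$ back to $Y$. It shows that this axis equals $Y'^+$ or $Y'^\#$ respectively. So we can replace $Y'$ by a strictly larger translate below $Z$. There are only finitely many axes between $Y'$ and $Z$, so the process ends at $Z$. ∎

## 5 Uniformly random braids

Let $(x_1,\dots,x_\ell)$ be uniformly distributed in $\mathcal N$ or in $\mathcal C$, and read indices modulo $\ell$. For $\mathcal N$ all constants are absolute. For $\mathcal C$ they may depend on $\ell$.

**Lemma 5.1.** *One has $|\mathcal N|\ge|\mathcal C|\ge(n!/4^n)^\ell$. There is a constant $C$ such that $\Pr(x_i\in E)\le C^n|E|/n!$ for all $|i|\le25$ and all sets $E$ of simple elements.*

*Proof.* Let $f_\lambda(I)$ be the number of standard tableaux of shape $\lambda$ with descent set $I$. By the Robinson–Schensted correspondence, $\sum_\lambda f_\lambda(I)^2$ simple elements have $S=F=I$. By Cauchy–Schwarz, the sum of these numbers over $I$ is at least $n!/2^n$. So one of them is at least $n!/4^n$. This gives the first claim. It also gives the second for $\mathcal C$, and for $\mathcal N$ when $\ell\le60$.

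Write $b_\ell=|\mathcal N|$. Let $m(x)$ be the number of simple elements with the same starting and finishing sets as $x$. The entropy of $x_i$ is at most $n\log4+\mathbb E\log m(x_i)$, and these entropies sum to at least $\log b_\ell$. So some $i$ has $\mathbb E\log m(x_i)\ge\log(n!/16^n)$.

After $x_i$ we may insert the reverse of any of these $m(x_i)$ elements, followed by any of them. The sequence stays normal. By Jensen's inequality, $b_{\ell+2}\ge b_\ell(n!/16^n)^2$. For $\ell>60$, the probability in question is at most $|E|\,n!^{25}b_{\ell-26}/b_\ell$, and the claim follows. ∎

Given the sequence, make the following independent choices. For each $i$, choose a set $V_i=U_{i+1}$ uniformly among those with $S(x_{i+1})\subseteq V_i\subseteq F(x_i)$. In the case of $\mathcal N$ do this only for $1\le i<\ell$, and choose $U_1\supseteq S(x_1)$ and $V_\ell\subseteq F(x_\ell)$ uniformly.

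Divide the start positions of $x_i$ into *start blocks* by joining $s$ to $s+1$ when $s\notin U_i$. Divide the end positions into *end blocks* by joining $s$ to $s+1$ when $s\in V_i$. Strands from one start block do not cross, and strands into one end block all cross.

Regard the blocks as vertices and the strands as edges. This is a bijection from $\{x:S(x)\subseteq U_i,\ F(x)\supseteq V_i\}$ to the simple bipartite graphs whose degrees are the block sizes [Geb2, Theorem 4.3].

Conditionally on all the sets $U_i,V_i$, the factors are independent, and $x_i$ has probability proportional to $2^{|S(x_i)|-|F(x_i)|}$. Whether a boundary between two blocks belongs to $S$ or $F$ depends only on the neighbours of those blocks. So a switching changes each of $|S|$ and $|F|$ by at most $4$, and these measures are smooth.

A *peak* at time $i$ is a position that is first in its end block of $x_i$ and last in its start block of $x_{i+1}$. The strand through a peak has the largest $p_{i-1}$ in the one block and the largest $p_{i+1}$ in the other. A *valley* is defined with first and last exchanged. Put $d=(\log n)^5$.

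**Lemma 5.2.** *With very high probability the following hold for $|i|\le24$. The degrees of $x_i$ are tame and at most $d$, and any $3d$ consecutive positions contain a peak and a valley at time $i$. On this event, the sum of the cubes of the degrees of $x_i$ has expectation $O(n)$.*

*Proof.* Exactly $n!/\prod a_\alpha!$ simple elements are compatible with given start blocks, and likewise for end blocks. So at most $2^{n+1}n!e^{-L_0n}$ simple elements admit degrees that are not tame. By Lemma 5.1 we can choose $L_0$ so that the degrees are tame for all $|i|\le25$ with probability at least $1-e^{-n}$.

Condition on the sets, with tame degrees, and let $k\le(\log n)^2$. If $F(x_i)$ misses $k+1$ given consecutive integers, then $k$ consecutive end blocks are singletons, and their neighbours are weakly increasing. By Lemma 2.1(1), this has probability at most
$$\sum_{\alpha_1\le\dots\le\alpha_k}\ \prod_{j}\frac{2^9a_{\alpha_j}}n\ \le\ 2^{-k}\prod_\alpha\Big(1-\frac{2^{10}a_\alpha}n\Big)^{-1}=O(2^{-k}).$$
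The same bound applies to $S(x_i)$ containing $k+1$ given consecutive integers.

A start block of size greater than $k(k+1)$ makes $U_{i+1}$ omit $k$ disjoint intervals of $k+1$ integers. If $F(x_i)$ meets all of them, this has probability at most $2^{-k}$ given the sequence. For $U_1$ in the case of $\mathcal N$, that bound holds outright. End blocks are treated symmetrically. So a block of size greater than $k(k+1)$ begins at a given position with probability $O(k2^{-k})$. This proves both statements on degrees.

A position $s$ is a peak when $s-1\notin V_i$ and $s\in U_{i+1}$. If $V_i=U_{i+1}$, the bound on the blocks gives the required peaks. At the remaining time of $\mathcal N$, given the sequence, the positions are peaks independently with probability at least $1/4$. Valleys are symmetric. ∎

**Proposition 5.3.** *The axis $X$ of Proposition 4.5 is generic with probability $1-O^*(n^{-0.02})$.*

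*Proof.* Condition on sets as in Lemma 5.2. A *segment* is a start position and an end position in one of the $\ell$ factors. By Lemma 2.1(1), a bounded number $k$ of distinct segments are all present with probability $O^*(n^{-k})$.

**(G1).** A violation involves two segments, and has probability $O^*(n^{1.98-2}+n^{1.8-2})$. For $\ell=1$ the two segments may coincide, which contributes $O^*(n^{0.6-1})$.

**(G2).** Fix $i,h,h',I$, and consider high anchors. Select $|I|/(2d^2)$ peaks in $I$ at mutual distance at least $d^2$. We test $N=n^{2.003}/(hh')$ of them in turn. A test exposes all edges at the end block of the peak, and then all edges at its start block. It touches at most $4d$ blocks, and $N\le|I|n^{-0.002}$. So we can always choose a peak whose blocks are untouched.

Let $Q$ be the set of start blocks of $x_i$ within the last $h$ positions. Suppose at least $h/2$ edges at $Q$ are unexposed. By Lemma 2.1(2), the tested end block has a neighbour in $Q$ with probability at least $2^{-11}h/n$. By Lemma 2.1(1), with probability only $O^*(hn^{-1.01})$ does it have a neighbour that meets the last $hn^{-0.01}$ positions or, for $\ell=1$, equals the tested start block. The same reasoning applies to the start block and $h'$. So each test finds an anchor with conditional probability at least $2^{-24}hh'/n^2$. With very high probability one of the $N$ tests succeeds.

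It remains to see that $Q$ is not used up. Tested blocks belonging to $Q$ account for $O(h/d)$ edges. Otherwise, a test exposes an edge at $Q$ with conditional probability $O^*(h/n)$, and $N\le n^{0.998}$. By Chernoff's bound, fewer than $h/4$ edges at $Q$ are exposed in total, with very high probability. The same holds for $h'$. Low anchors are obtained from valleys, and there are only polynomially many choices of $i,h,h',I$.

**(G3).** A twin consists of two *main* segments, with starts $s,s'$ and ends $t,t'$, paired in either order. After naming these suitably, it has two *witnesses*:

- a segment $(y,s)$ in the previous factor with $|s-s'|\le2R(y)$;
- a segment $(t,z)$ in the next factor with $|t-t'|\le2R(z)$.

For $\ell\le2$ these four segments need not be distinct. The expected numbers of twins with coincidences are as follows.

- The witnesses coincide and are not main: $O^*(n^{2.02-3})$.
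- Exactly one witness is main, say the first: then $s\in\{t,t'\}$, which gives $O^*(n\cdot n^{1.01}\cdot\delta\cdot n^{-3})$.
- Both witnesses are main: then also $y\in\{s,s'\}$, which gives $O^*(n^{1.01}\cdot\delta\cdot n^{-2})$.

All three are $O^*(n^{-0.47})$. If the four segments are distinct and $(s,t)$ is confined to a set of $\omega$ pairs, the expected number is $O^*(\omega n^{2.02-4})$. So with probability $1-O^*(n^{-0.08})$:

(a) no twin has a start or an end of depth at most $n^{0.9}$;

(b) no twin has a start within $10\delta$ of one of its ends.

Assume (a) and (b), and consider two twins violating (G3). Discard every witness whose outer endpoint, $y$ or $z$, has depth greater than $n^{0.9}$. For such a witness we keep only the bound $R\le n^{0.11}$.

The remaining segments are distinct. By (a), a remaining witness is not main and cannot be a witness of both kinds. By (b), the two twins share no main segment and no witness of the same kind.

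Each of the four pairs of starts or ends therefore contributes a factor $O^*(n^{0.11})$ for its second position and its witness. The first positions can be chosen in $O(n^3\delta)$ ways, and there are four main segments. The expected number of violations is $O^*(n^{3.52+0.44-4})=O^*(n^{-0.04})$. ∎

**Proof of Theorem 1.2.** Assume $X$ is generic, and let $Y$ be as in Proposition 4.5. Say that $Y$ is *symmetric* if $y_i=\tau^b(y_{i+a})$ for all $i$, for some $(a,b)\notin\ell\mathbb Z\times2\mathbb Z$.

There are at most $2\ell n^{n\ell/2}$ symmetric factor sequences. Indeed, either at most $\ell/2$ factors determine the rest, or every factor is fixed by $\tau$.

At each time, the orders of the strands in $X$ and $Y$ differ only on near pairs, and there are at most $n^{1.02}$ of these. At most $\binom{n^{1.02}+n}{n}\le n^{0.03n}$ permutations have so few inversions. Hence at most $2\ell n^{0.53n\ell}$ sequences lead to a symmetric $Y$. By Lemma 5.1 these are negligible, and we exclude them.

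In particular, the factors of $Y$ are neither all $1$ nor all $\Delta$. So $Y$ gives a rigid conjugate of $x$ with infimum $0$ and supremum $\ell$. By (F1), every rigid conjugate comes from a normal axis of period $\ell$, that is, from a translate of $Y$. There are thus exactly $2\ell$ of them.

If $g$ commutes with $x^m$, then $gY$ is a translate of $Y$, say $gY_i=Y_{i+a}\Delta^b$. As $Y$ is not symmetric, $\ell$ divides $a$ and $b$ is even. So $g=x^{a/\ell}\Delta^b$. Hence every non-zero power of $x$ has centraliser $\langle x,\Delta^2\rangle$.

Suppose $x$ is not pseudo-Anosov. Then some power of $x$ commutes with the Dehn twist about an essential curve. This twist is not central, so it equals $x^a\Delta^{2b}$ with $a\ne0$, and its centraliser is $\langle x,\Delta^2\rangle$. But its centraliser contains $\mathbb Z^{n-1}$, generated by $\Delta^2$ and the twists of a pants decomposition. This is a contradiction. ∎

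## 6 Conjugacy growth function of the braid monoid $B_n^+$

From now on $\ell$ is fixed. We first estimate $t_n$, and then show that $o(t_n)$ classes have no normal axis.

### 6.1 Counting rigid braids

**Lemma 6.1.** *There is a constant $c_0>0$ such that $t_n\ge(c_0n)^\ell t_{n-1}$ for all $n\ge2$.*

*Proof.* Take a uniformly random element of $\mathcal C$ on $n$ strands. By cyclic symmetry, Lemma 5.2 applies to all its factors. Call a position $s$ in the middle third an *opening* at time $i$ if the strand at $s$ comes from the last third at time $i-1$, and the strand at $s+1$ comes from the first third.

Choose a constant $D$ such that, for tame degrees, the blocks of size at least $D$ on either side cover at most $n/100$ positions. Maximal runs of elements and of non-elements of $V_i=U_{i+1}$ alternate. So the middle third contains $n/(10D)$ end blocks of size between $2$ and $D$.

Expose these blocks in turn, each one edge at a time in random order. By Lemma 2.1(2), with conditional probability at least $(2^{-13}/D)^D$ the first edge comes from the last third and all others from the first third. This produces an opening. So, for some $c_1>0$, with very high probability there are at least $c_1n$ openings at every time.

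Let $a_i(s)$ and $b_i(s)$ be the sizes of the two blocks containing $s$ at time $i$. Given the sets, Lemma 2.1(1) bounds the expected number of fixed points of the permutation of $x_1\cdots x_\ell$ by
$$\prod_{i=1}^\ell\frac{2^9}n\sum_sa_i(s)b_i(s).$$
Each sum is at most the sum of the cubes of the block sizes. By Lemma 5.2 and Markov's inequality, there is a constant $K$ such that at least $t_n/2$ sequences have $c_1n$ openings at every time and at most $K$ fixed points.

In such a sequence, choose an opening $s$ at each time modulo $\ell$. Insert a new strand passing between $s$ and $s+1$ at each of these times. At time $i$, both new adjacent pairs cross in the $i$-th factor, so the sequence remains cyclically normal. The new strand is a fixed point, so each result arises at most $K+1$ times. Thus $t_{n+1}\ge(c_1n)^\ell t_n/(2K+2)$ for large $n$. Decrease the constant to cover small $n$. ∎

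Now let $x_1,\dots,x_\ell$ be independent uniformly random simple elements, extended periodically to an axis $X$. Divide the positions into $M$ intervals of nearly equal size, called *cells*, where $M$ is a constant. At time $i$, give each position two letters: the cell of its strand at time $i-1$ (the *past*) and at time $i+1$ (the *future*). Let $\Pr'$ be the law under which all $2n\ell$ letters are independent and uniform.

For each factor let $N_{\alpha\beta}$ be the number of strands from cell $\alpha$ to cell $\beta$. Given words with these counts, exactly $\prod N_{\alpha\beta}!$ simple elements realise them. Let $\mathcal D$ be the relative entropy of $(N_{\alpha\beta}/n)$ with respect to the uniform distribution. By Stirling's formula, the words have probability $M^{-2n}e^{n\mathcal D+o(n)}$, and the matrix has probability $e^{-n\mathcal D+o(n)}$. Hence, for every $L>0$ and every event $\mathcal E$ determined by the letters,
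$$\Pr(\mathcal E)\le e^{-Ln+o(n)}+e^{L\ell n+o(n)}\,{\Pr}'(\mathcal E).\tag{2}$$

**Lemma 6.2.** *One has $t_n=(n!\,\kappa^n)^\ell e^{o(n)}$.*

*Proof.* A *violation* is a pair of adjacent positions that ascends in the past and descends in the future. Cyclic normality means that the strands have no violation.

*Upper bound.* Fix $\eta>0$ and a large $L$. A *tie* is a pair of adjacent positions with equal past letters or equal future letters. Under $\Pr'$, having at least $\eta n$ ties has probability at most $4^{n\ell}M^{-\eta n}$. For large $M$, (2) makes this event negligible compared with $\kappa^{n\ell}$.

Given the matrices, the past and future words of the cells are independent uniform rearrangements. Ordering equal letters at random therefore gives independent uniform linear orders in every cell. For a cyclically normal sequence, these orders can have violations only at ties. By (F4), the probability of at most $\eta n$ violations is at most
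$$\kappa^{n\ell}\sum_{k\le\eta n}\binom{n\ell}kC^{k+M\ell}$$
for an absolute constant $C$. Now let $\eta\to0$.

*Lower bound.* Fix $g\ge4$ and an even $M$ much larger than $g^2$. A *tile* is a pair of a past and a future word of length $g$, without violation, such that each word

- has distinct letters, taken from both halves of $\{1,\dots,M\}$, and
- starts with its smallest letter and ends with its largest.

The number of tiles is
$$N\ge w_{g-2}\Big(\tfrac12\tbinom Mg\Big)^2\ge c\,\kappa^gM^{2g}g^{-4},$$
with an absolute constant $c>0$. Where two tiles meet, the past word descends strictly.

Let $M^2gN$ divide $n$. At every time, fill every cell with tiles, using each tile equally often. There are $N^{n\ell/g}n^{-O(1)}$ ways to do so. The admissible letter sets are invariant under a transitive group, so all counts $N_{\alpha\beta}$ equal $n/M^2$. Each factor then has $n!M^{-2n}n^{-O(1)}$ realisations, and all resulting sequences are cyclically normal.

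This gives $t_n\ge n!^\ell\kappa^{n\ell}(cg^{-4})^{n\ell/g}n^{-O(1)}$. Lemma 6.1 extends the bound to all $n$. Now let $g\to\infty$. ∎

### 6.2 Classes without a rigid element

Call $x\in\mathcal B(n,\ell)$ *taut* if $\inf x^m=0$ and $\sup x^m=m\ell$ for all $m\ge1$.

**Lemma 6.3.** *A taut pseudo-Anosov braid has a normal axis of period $\ell$.*

*Proof.* By (F2), some $x^m$ is conjugate to a rigid braid. By (F1) and tautness, this braid has infimum $0$ and supremum $m\ell$. So $x^m$ has a normal axis $Z$ of period $m\ell$. Multiplying $Z$ by a power of $\Delta$, we may assume $X\preccurlyeq Z$ for an axis $X$ of $x$. The operation $Y\mapsto Y^+\wedge Y^\#$ is monotone and fixes $Z$. The iterates of $X$ thus increase and stay below $Z$, so they stabilise. ∎

**Lemma 6.4.** *For every $L$, at most $n!^\ell e^{-Ln+o(n)}$ elements of $\mathcal B(n,\ell)$ are not taut.*

*Proof.* We bound the probability that the product of independent simple elements is not taut. The constants $Q,\eta,M$ below are chosen in this order.

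Call a position *good* at time $i$ if, within its cell and on each side of it, there is a position with both letters larger than its own and a position with both letters smaller.

Form a directed graph on the *states* $(i,\alpha,\beta)$, where $i\in\mathbb Z/\ell$ and $\alpha,\beta$ are cells. A good position at time $i$ in cell $\beta$, with past $\alpha$ and future $\gamma$, gives an arrow $(i,\alpha,\beta)\to(i+1,\beta,\gamma)$.

*A directed cycle implies tautness.* A cycle gives cells $\beta_i$ and pairs $P_i=\{a_i,b_i\}$ for all $i\in\mathbb Z$, with these properties. At time $i$ both strands lie in $\beta_i$, with $a_i$ to the left of $b_i$. At times $i\pm1$, the strand $a_i$ is to the right of $\beta_{i\pm1}$ and $b_i$ is to its left.

Put $Z_i=X_0\Delta^i\wedge X_{i+1}$. Then $X\preccurlyeq Z\preccurlyeq X^+$ at times $i\ge0$, and $u_0=1$. By Lemma 3.3, if $P_i$ lies in $u_i$ with $i\ge1$, then $P_{i-1}$ lies in $u_{i-1}$.

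If $\sup(x_1\cdots x_m)<m$, then $u_{m-1}=x_m$, which contains $P_{m-1}$. So $P_0$ lies in $u_0=1$, a contradiction. Goodness is symmetric, so the same argument applies to the dual path. It shows that all powers of $x$ have infimum $0$.

*Most positions are good.* Consider the positions that have no position to their left in their cell with both letters larger. Fix a time, a cell and the difference of the two letters. The letters of these positions are then weakly increasing from left to right. So $k$ such positions, with given differences, admit only $n^{O(1)}$ choices of letters.

The other three ways of failing to be good are similar. Under $\Pr'$, the probability that $\eta n$ positions are not good is therefore at most $2^{n\ell}n^{O(1)}(2/M)^{\eta n/4}$. For large $M$, (2) bounds the true probability by $e^{-Ln+o(n)}$.

*There is a cycle.* For a given sequence, choose a time $i\in\mathbb Z/\ell$ and a position uniformly. Let $\beta$ be its cell and $\alpha,\gamma$ its letters. With $\mathbf H$ denoting entropy, put
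$$\mathcal D_3=3\log M-\mathbf H(\alpha,\beta,\gamma\mid i).$$
By the method of types, $\Pr'(\mathcal D_3>2L)\le e^{-2L\ell n+o(n)}$. By (2) we may thus assume $\mathcal D_3\le2L$. The mutual informations $\mathbf I(\alpha;\gamma\mid\beta,i)$ and $\mathbf I(\alpha;\beta\mid i)$ are then at most $2L$.

Suppose there is no cycle, and order the states so that all arrows increase. The random states $(i,\alpha,\beta)$ and $(i+1,\beta,\gamma)$ have the same law, and each state has probability at most $2/M\le1/Q$. Cut the order into at most $Q$ consecutive parts, each of probability at most $2/Q$. Let $\Lambda$ and $\Lambda'$ be the indices of the parts containing the two random states.

Then $\Lambda'<\Lambda$ has probability at most $\eta$. Since $\mathbb E\Lambda'=\mathbb E\Lambda$, the event $\Lambda\ne\Lambda'$ has probability at most $(Q+1)\eta$. For small $\eta$, Fano's inequality gives $\mathbf H(\Lambda\mid\Lambda')\le1$ and $\mathbf H(\Lambda'\mid\Lambda)\le1$. Hence
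$$\mathbf H(\Lambda\mid\beta,i)\le\mathbf I(\alpha;\gamma\mid\beta,i)+1\le2L+1,$$
and likewise $\mathbf H(\Lambda\mid\alpha,i)=\mathbf H(\Lambda'\mid\beta,i)\le2L+1$. It follows that
$$\log\frac Q{2\ell}\le\mathbf H(\Lambda\mid i)\le\mathbf H(\Lambda\mid\alpha,i)+\mathbf H(\Lambda\mid\beta,i)+\mathbf I(\alpha;\beta\mid i)\le6L+2.$$
This is false if $Q$ was chosen large enough. ∎

**Lemma 6.5.** *Let $\theta_n=\max\big(1,\max_{k<n}c(k,\ell)/t_k\big)$. The number of reducible classes meeting $\mathcal B(n,\ell)$ is $o(\theta_nt_n)$.*

*Proof.* By (F3), such a class contains an element of $\mathcal B(n,\ell)$ that cyclically permutes $q\ge1$ round curves, each enclosing $m$ strands, where $2\le m<n$. Put $j=q(m-1)$ and $k=n-j\ge\max(q,2)$.

Collapsing the tubes gives an outer braid on $k$ strands with a marked $q$-cycle. Following one tube until it returns gives an inner braid on $m$ strands. The class is determined by the class of the marked outer braid and the class of the inner braid (cf. [GW]).

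Deleting strands preserves simplicity. So the outer braid lies in $\mathcal B(k,\ell)$ and the inner braid lies in $\mathcal B(m,q\ell)$. There are at most $m!^{q\ell}\le(j+1)!^\ell$ inner classes. For $q=1$ there are also at most $\theta_nt_m$.

Let $M_k$ be the number of marked outer classes, for all $q$ together. Trivially $M_k\le k\,c(k,\ell)$. A uniform permutation of $k$ letters satisfies $\mathbb E\,k^{\#\mathrm{cycles}}=\binom{2k-1}k\le4^k$. So it has more than $k/\sqrt{\log k}$ cycles with probability at most $4^ke^{-k\sqrt{\log k}}$. With Lemma 5.1 this gives $M_k=o(k)\,\theta_nt_k$ as $k\to\infty$.

Fix $\varepsilon>0$ small in terms of $c_0$, and distinguish four cases.

*(i) $j\le\varepsilon n$.* By Lemma 6.1, these classes number at most
$$o(n)\,\theta_nt_n\sum_{1\le j\le\varepsilon n}\Big(\frac{(j+1)!}{(c_0n/2)^j}\Big)^\ell=o(\theta_nt_n).$$

*(ii) $q=1$ and $k\le\varepsilon n$.* Similarly, these number at most
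$$\theta_nt_n\sum_{2\le k\le\varepsilon n}k\Big(\frac{k!}{(c_0n/2)^{k-1}}\Big)^\ell=O(\theta_nt_n/n).$$

*(iii) $q=1$ and $j,k>\varepsilon n$.* Let $\mu=\min(k,m)$, and note that $k+m=n+1$. Use the factorial bound for the smaller piece and Lemma 6.2 for the larger. As $\binom{n+1}\mu\ge2^\mu$, each choice of $k$ contributes at most
$$\theta_nt_ne^{o(n)}\Big(\frac{k!\,m!}{n!\,\kappa^\mu}\Big)^\ell\le\theta_nt_ne^{o(n)}(2\kappa)^{-\mu\ell}.$$

*(iv) $q\ge2$ and $j>\varepsilon n$.* Here
$$\frac{n!}{k!\,m!^q}\ge\frac{(qm)!}{q!\,m!^q}=\prod_{i=2}^q\binom{im-1}{m-1}\ge3^{(q-1)(m-1)}\ge3^{j/2}.$$
By Lemma 6.2, each choice of $(q,m)$ contributes at most $\theta_nt_ne^{o(n)}(\sqrt3\,\kappa)^{-j\ell}$.

Since $2\kappa>\sqrt3\,\kappa>1$, the last two cases are exponentially small compared with $\theta_nt_n$. ∎

**Proof of Theorem 1.1.** Consider a class meeting $\mathcal B(n,\ell)$ that has no normal axis of period $\ell$. By Lemma 6.3 it is periodic, reducible or not taut.

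A periodic braid is conjugate to a power of $\sigma_1\cdots\sigma_{n-1}$ or of $\sigma_1^2\sigma_2\cdots\sigma_{n-1}$. So there are $O(n^2)$ periodic classes. By Lemmas 5.1, 6.4 and 6.5, the classes without a normal axis therefore number $o(\theta_nt_n)$.

It follows that $c(n,\ell)/t_n\le1+\theta_n/2$ for large $n$, so $\theta_n$ is bounded. Thus only $o(t_n)$ classes have no normal axis.

The remaining classes partition $\mathcal C$. By Theorem 1.2, all but $o(t_n)$ elements of $\mathcal C$ are typical, and each typical class contains exactly $2\ell$ elements of $\mathcal C$. Hence $c(n,\ell)\sim t_n/(2\ell)$, and almost all classes are typical. Formula (1) and Lemma 6.2 complete the proof. ∎

## 7 Scope of the results

Gebhardt computes $\widetilde T$ in time $e^{O(\sqrt n)}$ [Geb2]. By Theorem 1.1, the same time suffices to obtain $c(n,\ell)$ up to a factor $1+o(1)$, without solving any instance of the conjugacy problem.

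The results are asymptotic. The exponent $1/100$ is not optimised, and our proof gives no useful value for $n_0$. Theorem 1.2 is uniform in $\ell$ for uniformly random braids, but Theorem 1.1 is proved only for fixed $\ell$. We do not obtain exact values of $c(n,\ell)$.
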